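\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\tr}{tr}

\title{Drift estimation for the stochastic heat equation\\ sampled on general space-time sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
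\maketitle

{\small\noindent
\textsc{Abstract}: We determine how accurately the drift coefficient of the stochastic heat equation can be estimated when the noise level is unknown and the solution is observed on a general finite set of space-time points. The answer was known for equidistant grids. We show that the efficient Fisher information is the smaller of two explicit sums over parabolic dyadic cubes. The only assumption is a weak non-lacunarity condition on the set, which cannot be dropped. The formula is exact up to constants for product designs, uniform random designs and moving sensors, and up to logarithms in general. We deduce minimax bounds and the efficiency of the maximum likelihood estimator, and we give geometric criteria for identifiability from infinite sets. For one moving sensor, the critical H\"older exponent of the path is $3/4$. On some sets, identifiability changes at a critical value of the drift coefficient. When the noise level is known, we prove efficiency for every finite linear observation scheme and for fractional equations in any dimension.

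\smallskip\noindent
\textsc{Keywords}: stochastic heat equation, drift estimation, irregular sampling, Fisher information, equivalence of Gaussian measures, $\beta$-numbers.

\noindent
\textsc{MSC2020}: 60H15, 62M40, 62F12, 60G30.\par}

\section{Introduction}

Much of the statistical theory of parabolic SPDEs assumes that Fourier modes or local averages of the solution are recorded continuously in time; see \cite{HR,Ci,AR}. Cialenco, Delgado-Vences and Kim \cite{CDK} studied Fourier modes recorded at discrete times (see also \cite{PR}), and they proposed discrete sampling in the physical domain as the next problem. The standard test case for that problem is
\begin{equation}\label{eq:spde}
dU(t,x)=\theta\,\partial_x^2U(t,x)\,dt+\sigma\,dW(t,x),\qquad x\in(0,1),
\end{equation}
with space-time white noise. A fixed sensor reveals $v=\sigma^2/\sqrt\theta$, and a snapshot reveals $h=\sigma^2/\theta$ \cite{PT,CH,BT,Ch}. Neither reveals more \cite[Proposition 2.3]{HT}. If $\sigma$ is unknown, $\theta$ is therefore visible only through the interplay of time and space.

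The closest earlier result is due to Hildebrandt and Trabs \cite{HT}. On an equidistant grid with $M$ sites and $N$ times they obtained the rate $(M^3\wedge N^{3/2})^{-1/2}$ and proved it optimal up to a logarithm. This is usually slower than $(MN)^{-1/2}$, so the number of observations does not measure the information. The recent infill theory of Castruccio \cite{Ca} allows irregular designs, but it excludes fields whose smoothness depends on the direction, such as \eqref{eq:spde}.

\smallskip\noindent
\textbf{The goal of this paper} is to identify the geometric quantity that does measure the information in a set $E$ of observation points. Our results are the following.
\begin{enumerate}[$\rhd$]
\item In Section~\ref{sec:dir} we estimate, for every finite $E$, the information about $\theta$ when $v$ is held fixed and when $h$ is held fixed. The first is comparable to a sum $V(E)$ built from the spatial widths of $E$ at all scales. The second is governed by an exponential sum $H_\theta(E)$. Unless $E$ is lacunary, no other direction in the parameter space is harder.
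\item In Section~\ref{sec:mle} we conclude that the efficient information is $\min(V,H_\theta)$, in the sense of Theorem~\ref{th:info}. We prove minimax bounds and the efficiency of the maximum likelihood estimator (MLE), and we obtain identifiability criteria for infinite sets. Finally, for known $\sigma$, we show that the MLE is efficient for the fractional equations of \cite{CDK}, started from zero, under any finite linear observation scheme whose information diverges.
\end{enumerate}
The sum $V$ is a discrete Wolff energy \cite{HW} of a measure made from numbers similar to the $\beta$-numbers of Jones \cite{J}. Our upper bounds use Whitney's extension method \cite[Chapter VI]{St} and the almost orthogonality of smooth atoms \cite{FJ}. The technical lemmas are proved in the Appendix.

\smallskip\noindent
\textbf{Open problems.} For unknown $\sigma$ we treat only equation \eqref{eq:spde}, with points kept away from the boundary and from $t=0$. Higher dimensions and coloured noise remain open. Our upper and lower versions of $H_\theta$ have different polynomial weights. This leaves a logarithmic gap for some designs that are very close to snapshots, and it leaves the critical case of Theorem~\ref{th:ident} undecided.

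\section{Setup of the problem and auxiliary results}\label{sec:setup}

We consider \eqref{eq:spde} with zero initial and boundary values; see Remark~\ref{rem:nonlin} for extensions. The parameter $\vt=(\theta,\sigma)$ ranges over a nondegenerate rectangle $\Theta=[\theta_-,\theta_+]\times[\sigma_-,\sigma_+]\subset(0,\infty)^2$. Fix a compact rectangle $K\subset(0,1]\times(0,1)$. We observe $U$ on a \emph{design} $E\subset K$, which consists of $n\ge2$ points unless we say otherwise. Constants, including those in $\ls$ and $\asymp$, may depend on $K$, $\Theta$ and the number $\kappa$ below, but never on $E$. Since $\Theta$ is arbitrary, we may enlarge it when applying an estimate.

The parabolic distance of $p=(t_p,x_p)$ and $q=(t_q,x_q)$ is $\rho(p,q)=\max(|t_p-t_q|^{1/2},|x_p-x_q|)$. A \emph{cube} of side $r_R=2^{-j}$, $j\geq 0$, is a set
\[
R=[k4^{-j},(k+1)4^{-j})\times[l2^{-j},(l+1)2^{-j}),\qquad k,l\in\mathbb Z.
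\]
Each cube has eight children. We write $CR$ for the set of points within distance $Cr_R$ of $R$.

An \emph{edge of $R$} is a pair $e=(p,q)\in E^2$ with $p\in R$ and $r_R\le\rho(p,q)<2r_R$. Every ordered pair of distinct points of $E$ is an edge of exactly one cube. Put $(t_e,x_e)=p-q$, $z_e=x_e^2/|t_e|\in[0,\infty]$ and $\beta_e=|x_e|/r_R<2$. Let $\beta_R=\sup\beta_e$ and $z_R=\inf z_e$ over the edges of $R$, with $\beta_R=0$ and $z_R=\infty$ if there are none. Define
\begin{equation}
\mu_R=\beta_R^2r_R,\qquad \mu(R)=\sum_{Q\subset R}\mu_Q,\qquad \ve_R=\frac{\mu(R)}{r_R},\qquad
V=\sum_R\min(1,\ve_R)^2,
\end{equation}
\begin{equation}
H^-_\theta=\sum_R\frac{e^{-z_R/(2\theta)}}{1+z_R},\qquad
H^+_\theta=\sum_R(1+z_R)^{18}e^{-z_R/(2\theta)},\qquad
J^\pm_\theta=\min(V,H^\pm_\theta).
\end{equation}
Terms with $z_R=\infty$ are zero. Thus $V=0$ for a fixed sensor and $H^\pm_\theta=0$ for a snapshot. Informally, $\ve_R$ is the signal-to-noise ratio with which the design measures the spatial slope of $U$ across $R$. We also use $B=\sum_R\beta_R^4$, which satisfies $B\ls V$.

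Let $N_\kappa$ be the number of cubes $R$ for which $E$ contains three points, one of them in $R$, with mutual distances in $[\kappa r_R,r_R/\kappa]$. We call $E$ \emph{$\kappa$-regular} if $N_\kappa\ge\kappa n$. This holds, for some $\kappa$, as soon as a fixed proportion of the points form a triangle of comparable sides with their two nearest neighbours. Collinear triples are allowed, and no condition is placed on gaps or on the local density.

Let $\cH$ be the Hilbert space of functions on $[0,2]\times[0,1]$ that vanish at $t=0$ and at $x=0,1$, with $\|f\|^2=\iint(f_t^2+f_{xx}^2)$. The evaluations $\delta_p$ belong to $\cH^*$. For a kernel $F$ on $E\times E$, let $T_F$ be the operator on $\mathrm{span}\{\delta_p:p\in E\}$ with $\ip{\delta_p}{T_F\delta_q}=F(p,q)$, extended by zero on the orthogonal complement. Put $\|F\|_E=\|T_F\|_\HS$. Compression decreases the Hilbert--Schmidt norm, so
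\begin{equation}\label{eq:ext}
\|F\|_E\le\|\widetilde F\|_{\cH\otimes\cH}\qquad\text{whenever }\widetilde F=F\text{ on }E\times E.
\end{equation}
In particular, $\|F\|_E\ls1$ for a fixed kernel that is smooth near $K\times K$. We identify a function $G(t,x)$ with the kernel $G(p-q)$.

\begin{lemma}\label{lem:model}
The covariance kernel of $U$ is $\Sigma_\vt=-\gamma_\vt+S_\vt$, where $S$ is smooth in $(p,q,\vt)$ in the interior of the domain and, with $Z$ standard normal,
\[
\gamma_\vt(t,x)=\frac h4\,\bE\big|x+\sqrt{2\theta|t|}\,Z\big|=\frac v4\,\bE\big|x/\sqrt\theta+\sqrt{2|t|}\,Z\big|.
\]
The $n$ nonzero eigenvalues of $T_{\Sigma_\vt}$ are $\asymp1$, and $\|T_{\Sigma_\vt-\Sigma_{\vt'}}\|_\op\ls|\vt-\vt'|$.
\end{lemma}

Put $d(\vt,\vt')=\|\Sigma_\vt-\Sigma_{\vt'}\|_E$. Lemma~\ref{lem:model} and \eqref{eq:ext} give
\begin{equation}\label{eq:dgamma}
\big|d(\vt,\vt')-\|\gamma_\vt-\gamma_{\vt'}\|_E\big|+\|T_{\gamma_\vt-\gamma_{\vt'}}\|_\op\ls|\vt-\vt'|,\qquad \|T_{\gamma_\vt}\|_\op\ls1.
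\end{equation}

We identify an edge $e=(p,q)$ of $R$ with $(\delta_p-\delta_q)/\sqrt{r_R}\in\cH^*$. If $G$ is even and $G(0)=0$, then $\ip e{T_Ge}=-2G(t_e,x_e)/r_R$.

Call a cube \emph{porous} if it meets $E$ but one of its grandchildren does not. If $R$ meets $E$ and is not porous, then it contains two points of $E$ whose abscissae differ by more than $r_R/2$. Hence
\begin{equation}\label{eq:nonporous}
R\text{ has a child }Q\text{ with }\beta_Q\ge1,\qquad\text{and}\qquad \ve_R\ge1/2 .
\end{equation}

\begin{lemma}\label{lem:edges}
Let $T$ be a symmetric Hilbert--Schmidt operator on $\cH^*$. Let $\cQ$ be a family of cubes, and let $e_R$ be an edge of $R$ for each $R\in\cQ$.
\begin{enumerate}[(a)]
\item Suppose that $\eta>0$, $a_R\ge0$ and $|\ip{e_R}{Te_R}|\ge a_R+\eta\|T\|_\op\beta_{e_R}^2$ on $\cQ$. If all cubes of $\cQ$ are porous, or if all $a_R$ are equal, then $\sum_\cQ a_R^2\le C_\eta\|T\|_\HS^2$.
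\item We always have $\sum_\cQ\ip{e_R}{Te_R}^2\ls\|T\|_\HS^2+\|T\|_\op^2\,\#\{R:z_R<64\}$.
\end{enumerate}
\end{lemma}

Since $\gamma_\vt(p-q)\asymp\rho(p,q)$ and $\|\gamma_\vt\|_E^2\ls n$, part (a) shows that $O(n)$ cubes have an edge. Joining each point to a nearest neighbour produces $n$ different such cubes. Therefore
\begin{equation}\label{eq:count}
\#\{R:R\text{ has an edge}\}\asymp n .
\end{equation}

We fix a small dyadic $r_0$ and call $R$ \emph{small} if $r_R\le r_0$. It is chosen so that the enlargements $CR$ of small cubes used below lie in a fixed compact subset of $(0,2)\times(0,1)$ whenever they meet $K$. Only $O(1)$ cubes meeting $K$ are not small.

An \emph{$R$-bump} is a smooth kernel $\psi_R(p,q)$ supported in $CR\times CR$ with the following property: its derivatives of order at most four in $p$ and at most four in $q$ are $O(r_R^{-m})$, where $m$ is the total order. A time derivative has order two. If $CR$ meets $E$, we fix the abscissa $x_R$ of a point of $E\cap CR$ and put $X_R(p)=(x_p-x_R)/r_R$. Sums of bumps run over the small cubes of this kind, because the other bumps vanish on $E\times E$.

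\begin{lemma}\label{lem:bumps}
Let $\psi_R$ be $R$-bumps, with uniform constants.
\begin{enumerate}[(a)]
\item $\|\sum_Ra_Rr_R\psi_R\|_E^2\ls\sum_Ra_R^2$.
\item For $2\le i+j\le4$, the kernel $F^{ij}=\sum_Rr_RX_R(p)^iX_R(q)^j\psi_R(p,q)$ satisfies $\|F^{ij}\|_E^2\ls V$. If $(i,j)\ne(1,1)$, then $\|F^{ij}\|_E^2\le\eta V+C_\eta B$ for every $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:slope}
There is a family $\mathcal G$ of small cubes with $\sum_{\mathcal G}\ve_R^2\ge V/2-C$ such that each $R\in\mathcal G$ carries a signed measure $\nu_R$ on $E\cap2R$ with
\[
\nu_R(1)=0,\qquad \nu_R(x)=\mu(R)>0,\qquad \|\nu_R\|_{\cH^*}^2\ls\mu(R).
\]
\end{lemma}

\section{Information in the two critical directions}\label{sec:dir}

In this section $E$ is an arbitrary finite design.

\begin{theorem}\label{th:V}
With $v$ held fixed, $\|\partial_\theta^k\gamma_\vt\|_E^2\ls1+V$ for $k=1,2$. If $v=v'$ and $\theta\ne\theta'$, then
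\[
1+\frac{\|\gamma_\vt-\gamma_{\vt'}\|_E^2}{(\theta-\theta')^2}\asymp1+V .
\]
\end{theorem}

\begin{proof}
Say that a function $g$ has degree $m$ if it is smooth off the origin and $g(\lambda^2t,\lambda x)=\lambda^mg(t,x)$ for $\lambda>0$. At fixed $v$,
\[
\partial_\theta\gamma_\vt(t,x)=-\frac v{8\theta^{3/2}}\;x\erf\Big(\frac x{2\sqrt{\theta|t|}}\Big).
\]
Hence $\partial_\theta\gamma_\vt$, $\partial_\theta^2\gamma_\vt$ and $G=(\gamma_\vt-\gamma_{\vt'})/(\theta'-\theta)$ all have the form $x^2g$, where $g$ has degree $-1$ and is even in each variable. For $G$ we have $g(p-q)\asymp1/\rho(p,q)$.

\emph{Upper bound.} For each side length, let $\{\chi_R\}$ be a smooth partition of unity with $\chi_R$ supported in $1R$, obtained by rescaling a fixed one. Let $\{\varpi_r\}$ be a smooth dyadic partition of unity on $\mathbb R^2\setminus\{0\}$, with $\varpi_r$ supported where $\rho(\cdot,0)\asymp r$. If $g$ has degree $1-m$, then $\psi_R=r_R^{m-1}\chi_R(p)(g\varpi_{r_R})(p-q)$ is an $R$-bump, and on $E\times E$
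\begin{equation}\label{eq:decomp}
x^mg=\sum_Rr_R\big(X_R(p)-X_R(q)\big)^m\psi_R(p,q)+\text{a smooth kernel}.
\end{equation}
The smooth kernel does not depend on $E$. Taking $m=2$, all the upper bounds follow from Lemma~\ref{lem:bumps}(b).

\emph{Lower bound.} By \eqref{eq:dgamma}, $\|T_G\|_\op\ls1$. An edge of $R$ with $\beta_e=\beta_R$ satisfies $|\ip e{T_Ge}|\gs\beta_R^2$. Apply Lemma~\ref{lem:edges}(a) once to the porous cubes, with $a_R=c\beta_R^2$, and once to the cubes with $\beta_R\ge1$, with $a_R=c$. In view of \eqref{eq:nonporous}, this gives
\begin{equation}\label{eq:B}
B\ls\|G\|_E^2 .
\end{equation}

To pass from $B$ to $V$ we extract a positive semidefinite part of $-G$. Let $\zeta\ge0$ be smooth, compactly supported, even in each variable and equal to one on $[-1,1]^2$. For $s>0$ and $a\in\mathbb R^2$ put $\zeta_{s,a}(p)=\zeta((t_p-t_a)/s^2,(x_p-x_a)/s)$, and set
\[
g_0(p-q)=\int_0^\infty\!\!\int_{\mathbb R^2}\zeta_{s,a}(p)\zeta_{s,a}(q)\,da\,\frac{ds}{s^5}.
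\]
The function $g_0$ is positive, even in each variable and of degree $-1$. Write $G=x^2g$. For a suitable $c_0\asymp1$, the function $g-c_0g_0$ vanishes on $\{x=0\}$. It is even in $x$, so
\[
G=c_0x^2g_0+x^4g_1,\qquad g_1\text{ of degree }-3 .
\]
Let $\psi^0_R$ be $r_R$ times the part of the integral over $3r_R\le s<6r_R$, $a\in R$. This is a positive semidefinite $R$-bump, and it equals an absolute constant $c_1>0$ on $2R\times2R$. The identity \eqref{eq:decomp} holds for $x^2g_0$ with these bumps. Using \eqref{eq:decomp} also for $x^4g_1$ and expanding the powers, we get
\[
G=-2c_0\sum_RM_R+F,\qquad M_R=r_RX_R(p)X_R(q)\psi_R^0(p,q).
\]
Here $F$ is a smooth kernel plus a fixed number of kernels $F^{ij}$ with $(i,j)\ne(1,1)$. Thus $\|F\|_E^2\le C+\eta V+C_\eta B$ for every $\eta>0$.

The operators $T_{M_R}$ are positive semidefinite, so their Hilbert--Schmidt inner products are nonnegative. The measures of Lemma~\ref{lem:slope} satisfy $\ip{\nu_R}{T_{M_R}\nu_R}=c_1\mu(R)^2/r_R$. Consequently
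\[
\Big\|\sum_RM_R\Big\|_E^2\ge\sum_R\|M_R\|_E^2\ge\sum_{R\in\mathcal G}\frac{\ip{\nu_R}{T_{M_R}\nu_R}^2}{\|\nu_R\|^4}\gs\sum_{R\in\mathcal G}\ve_R^2\ge\frac V2-C .
\]
For small $\eta$ we obtain $V\ls1+\|G\|_E^2+B$, and \eqref{eq:B} completes the proof.
\end{proof}

\begin{theorem}\label{th:H}
With $h$ held fixed, $\|\partial_\theta^k\gamma_\vt\|_E^2\ls1+H_\theta^+$ for $k=1,2$. If $h=h'$ and $\theta\le\theta_1<\theta_2\le\theta'$, then
\[
(\theta_2-\theta_1)^2H^-_{\theta_1}\ls\|\gamma_\vt-\gamma_{\vt'}\|_E^2\ls(\theta'-\theta)^2(1+H^+_{\theta'}).
\]
\end{theorem}

\begin{proof}
At fixed $h$, with $z=x^2/|t|$,
\begin{equation}\label{eq:dH}
\partial_\theta\gamma_\vt(t,x)=\frac h4\sqrt{\frac{|t|}{\pi\theta}}\;e^{-z/(4\theta)} .
\end{equation}
Up to a smooth kernel, $\partial^k_\theta\gamma_\vt$ is the sum of $\chi_R(p)(\varpi_{r_R}\partial^k_\theta\gamma_\vt)(p-q)$ over small cubes. Drop the terms that vanish on $E\times E$. For each remaining term, let $z_R^*<\infty$ be the least value of $z_e$ among the pairs of $E$ in its support. Multiply the term by a fixed smooth function of $z-z_R^*$ that is zero below $-1$ and one above $0$. This does not change it on $E\times E$.

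Each unit of order in a space-time derivative costs at most a factor $C(1+z)/r_R$. The second derivative in $\theta$ costs a factor $C(1+z)$. The modified term is therefore $(1+z_R^*)^9e^{-z_R^*/(4\theta)}r_R$ times an $R$-bump. Moreover $z_R^*\ge z_Q$ for a nearby cube $Q$ of comparable size. Lemma~\ref{lem:bumps}(a) gives the bound on the derivatives, and integration in $\theta$ gives the upper bound for differences.

For the lower bound let $T=T_{\gamma_{\vt'}-\gamma_\vt}$, so that $\|T\|_\op\ls\theta'-\theta$. Integrating \eqref{eq:dH}, we see that $|\ip e{Te}|\gs\theta'-\theta$ when $z_e<64$. By Lemma~\ref{lem:edges}(a),
\[
\|T\|_\op^2\,\#\{R:z_R<64\}\ls\|T\|_\HS^2.
\]
For every edge, \eqref{eq:dH} also gives $|\ip e{Te}|\gs(\theta_2-\theta_1)(1+z_e)^{-1/2}e^{-z_e/(4\theta_1)}$. It remains to apply Lemma~\ref{lem:edges}(b) to edges with $z_e=z_R$.
\end{proof}

Next we show that one of $v$ and $h$ must be nearly preserved if two parameters are to be confused.

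\begin{proposition}\label{pr:tri}
For all $\vt,\vt'\in\Theta$, we have $N_\kappa\min(|v-v'|,|h-h'|)^2\ls\|\gamma_\vt-\gamma_{\vt'}\|_E^2$.
\end{proposition}

\begin{proof}
Assume $\theta\le\theta'$. Put $\delta=\frac12\log(\theta'/\theta)$, $A=\log(h'/h)$ and $A'=\log(v'/v)=A+\delta$. The operator $T=T_{\gamma_{\vt'}-\gamma_\vt}$ satisfies $\|T\|_\op\ls\delta+\min(|A|,|A'|)$.

With $\xi=\sqrt{z/(4u)}$ we have $\bE|x+\sqrt{2u|t|}Z|=2\sqrt{u|t|}\,(\xi\erf\xi+e^{-\xi^2}/\sqrt\pi)$. Together with \eqref{eq:dH}, this gives
\[
\ell(e):=\log\frac{\gamma_{\vt'}}{\gamma_\vt}(t_e,x_e)=A+\Pi(z_e),\qquad
\Pi(z)=\int_\theta^{\theta'}P(u,z)\frac{du}{2u},\qquad
\frac P{1-P}=\frac{e^{-\xi^2}}{\sqrt\pi\,\xi\erf\xi}.
\]
Here $P(u,0)=1$, $P(u,\infty)=0$, and $1-P(u,z)\asymp z$ for $z\le1$. Also $|\ip e{Te}|\asymp|\ell(e)|$.

Consider a triangle counted in $N_\kappa$. Let $z_-\le z_+$ be the extreme values of $z_e$ on its sides. We claim that $z_+\ge(1+c)z_-$. We may assume $0<z_-\le z_+\le2z_-<\infty$. Then the three numbers $s_i=|t_{e_i}|^{1/2}$ are comparable, and after relabelling $s_3^2=s_1^2+s_2^2$. Hence $s_1+s_2\ge(1+c)s_3$ and $\max(s_1,s_2)\le(1-c)s_3$. Either $|x_{e_3}|=|x_{e_1}|+|x_{e_2}|$ or $|x_{e_3}|\le\max(|x_{e_1}|,|x_{e_2}|)$, and each alternative proves the claim.

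Since $e^{-\xi^2}/\erf\xi$ decreases, the odds $P/(1-P)$ at $z_-$ and at $z_+$ differ by at least a fixed factor. Thus
\[
P(u,z_-)-P(u,z_+)\gs P(u,z_-)\big(1-P(u,z_+)\big),
\]
and this also holds if $z_-=0$ or $z_+=\infty$. Of the two extreme sides, let $e$ be the one with the larger $|\ell|$. Then $\Pi(z_-)-\Pi(z_+)\le2|\ell(e)|$. If $z_+\ge1$, it follows that $\Pi(z_-)\ls|\ell(e)|$. If $z_+<1$, it follows that $\delta z_+\ls\delta-\Pi(z_+)\ls|\ell(e)|$. As $\beta_e^2\le4z_e$, we conclude that
\begin{equation}\label{eq:dich}
|\ell(e)|\gs|A|\qquad\text{or}\qquad|\ell(e)|\gs|A'|+\delta\beta_e^2 .
\end{equation}
The side $e$ is an edge of a cube near the original one and of comparable size. So at least $cN_\kappa$ different cubes have an edge satisfying \eqref{eq:dich}.

Let $\eta_0$ be a small constant. If $|A|\ge\eta_0\delta$, both alternatives give $|\ell(e)|\gs|A'|+\|T\|_\op\beta_e^2$. Lemma~\ref{lem:edges}(a) then yields $N_\kappa A'^2\ls\|T\|_\HS^2$.

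If $|A|<\eta_0\delta$, then $\|T\|_\op\ls\delta$, and every edge with $z_e<64$ has $|\ell(e)|\gs\delta$. Lemma~\ref{lem:edges}(a) gives $\|T\|_\op^2\#\{R:z_R<64\}\ls\|T\|_\HS^2$. Both alternatives in \eqref{eq:dich} now give $|\ell(e)|\gs|A|$, so Lemma~\ref{lem:edges}(b) yields $N_\kappa A^2\ls\|T\|_\HS^2$.
\end{proof}

\section{Asymptotic properties of the MLE}\label{sec:mle}

Let $\cI(\vt)$ be the Fisher information matrix of $(U(p))_{p\in E}$. By Lemma~\ref{lem:model}, $y^\top\cI(\vt)y\asymp\|\dot\Sigma_\vt y\|_E^2$, where $\dot\Sigma_\vt y$ is the derivative in the direction $y$. The efficient information for $\theta$ is
\[
I_E(\vt)=\min\{y^\top\cI(\vt)y:\ y_\theta=1\}.
\]

\begin{theorem}\label{th:info}
For every $\kappa$-regular design and every $\vt\in\Theta$,
\begin{equation}\label{eq:main}
1+J_\theta^-\ \ls\ 1+I_E(\vt)\ \ls\ 1+J_\theta^+\ \ls\ 1+(\log n)^{19}J_\theta^- .
\end{equation}
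If $V\ls H^-_\theta$, then $1+I_E(\vt)\asymp1+V$. If $E$ is the product of any set of times and any set of sites, then $H_\theta^\pm\asymp N^0:=\#\{R:z_R=0\}$, so that $1+I_E(\vt)\asymp1+\min(V,N^0)$.
\end{theorem}

\begin{proof}
Let $s$ stand for $v$ or $h$. Given $\vt,\vt'$, let $\vt''$ have coordinates $(\theta',s)$, and write $d=d(\vt,\vt')$ and $\Delta=|\theta-\theta'|$. Since $\Sigma_{\vt''}=(s/s')\Sigma_{\vt'}$,
\begin{equation}\label{eq:scale}
d(\vt',\vt'')\asymp\sqrt n\,|s-s'| .
\end{equation}
Also $d(\vt,\vt'')\ls\sqrt n\Delta$. Hence
\begin{equation}\label{eq:eucl}
|\vt-\vt'|\ls d/\sqrt n+\Delta,
\end{equation}
and $\|\gamma_\vt-\gamma_{\vt'}\|_E\ls d+\Delta$ by \eqref{eq:dgamma}. By Proposition~\ref{pr:tri} and regularity, one choice of $s$ has $\sqrt n|s-s'|\ls d+\Delta$. For that choice $\|\gamma_\vt-\gamma_{\vt''}\|_E\ls d+\Delta$. Theorems~\ref{th:V} and~\ref{th:H} now show that, for every interval $[\theta_1,\theta_2]$ lying between $\theta$ and $\theta'$,
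\begin{equation}\label{eq:sep}
(\theta_2-\theta_1)^2J^-_{\theta_1}\ls d(\vt,\vt')^2+(\theta-\theta')^2 .
\end{equation}
Letting $\vt'\to\vt$ along any direction gives the first inequality of \eqref{eq:main}. The second follows from the derivative bounds in the same two theorems. For the third, note that by \eqref{eq:count} the cubes with $z_R>C\log n$ contribute $O(1)$ to $H_\theta^\pm$.

Finally let $E$ be a product. Clearly $H_\theta^-\ge N^0$. If the edge $(p,q)$ attains $z_R<\infty$, then $p$ and $(t_q,x_p)$ form an edge of a cube $Q\subset R$ with $z_Q=0$ and $(r_R/r_Q)^2\ls1+z_R$. Each $Q$ arises from at most one $R$ of each size. Summing over the sizes gives $H^+_\theta\ls N^0$.
\end{proof}

\begin{remark}
Regularity cannot be dropped. Take $p_{k+1}-p_k=(l_k^2,l_k)$, keep $n$ fixed, and let $l_1$ and all ratios $l_{k+1}/l_k$ tend to zero. Then $J_\theta^-\gs n$. But the normalized increments become independent of each other and of $U(p_1)$, with common variance $2\gamma_\vt(1,1)$. The covariances converge together with their derivatives in $\vt$. In the direction that preserves $\gamma_\vt(1,1)$, the limiting information is that of the single observation $U(p_1)$.
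\end{remark}

To pass to estimators we use a standard chaining argument, in the following form.

\begin{lemma}\label{lem:mle}
Consider centred Gaussian vectors whose covariance matrices $\Sigma_\vt$ are $C^2$ in a parameter of dimension at most two. Assume that on a compact parameter set the eigenvalues are $\asymp1$ and $\|\Sigma_\vt-\Sigma_{\vt'}\|_\op\ls|\vt-\vt'|$. Let $d$ be the Hilbert--Schmidt distance, and let $\widehat\vt$ be an MLE over this set.
\begin{enumerate}[(a)]
\item The Kullback--Leibler divergence is $\asymp d^2$. Let $L\ge2$, and suppose that for $x\ge1$ and $\eta\le x$ the $d$-ball of radius $x$ about $\vt$ is covered by $(Lx/\eta)^2$ balls of radius $\eta$. Then $\bP_\vt(d(\widehat\vt,\vt)>x)\le Ce^{-cx/\log L}$.
\item Along a sequence of such models, let $\vt$ be a fixed interior point with $\|\dot\Sigma_\vt y\|_\HS\ge m|y|$ for all $y$. Suppose that $u\to0$, $um\to\infty$ and $\bP_\vt(|\widehat\vt-\vt|>u)\to0$. Suppose also that the second derivatives of $\Sigma$ have Hilbert--Schmidt norm $o(m/u)$, uniformly within distance $u$ of $\vt$. Then the models are locally asymptotically normal at $\vt$, and $\cI(\vt)^{1/2}(\widehat\vt-\vt)$ equals the normalized score plus $o_\bP(1)$ and is asymptotically standard normal.
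\end{enumerate}
\end{lemma}

Let $(\widehat\theta,\widehat\sigma)$ be the MLE over $\Theta$. Put $J_*=J^-_{\theta_-}$, $J^*=J^+_{\theta_+}$ and $\Lambda=(1+J^*)/(1+J_*)$. The ratio $\Lambda$ is bounded for product designs and whenever $V\ls H^-_{\theta_-}$.

\begin{theorem}\label{th:mle}
For every $\kappa$-regular design,
\begin{equation}\label{eq:risk}
\frac1{1+J^*}\ls\inf_{\widetilde\theta}\sup_{\vt\in\Theta}\bE_\vt(\widetilde\theta-\theta)^2\le\sup_{\vt\in\Theta}\bE_\vt(\widehat\theta-\theta)^2\ls\frac{\log^2(2\Lambda)}{1+J_*},
\end{equation}
where the infimum is over all estimators. Now let $\vt$ be interior, and take a sequence of $\kappa$-regular designs such that either $J_*\to\infty$ with $\Lambda$ bounded, or $J^-_\theta/(\log n)^{21}\to\infty$. Then the models are locally asymptotically normal at $\vt$, and
\[
\sqrt{I_E(\vt)}\,(\widehat\theta-\theta)\xrightarrow{\ d\ }\mathcal N(0,1).
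\]
Thus $\widehat\theta$ is efficient in the sense of H\'ajek and Le Cam.
\end{theorem}

\begin{proof}
Use coordinates $(\theta,s)$, with $s=v$ if $V\le H^+_{\theta_+}$ and $s=h$ otherwise. By Theorems~\ref{th:V} and~\ref{th:H}, a change of $\theta$ by $\Delta$ at fixed $s$ has $d$-length $\ls\Delta\sqrt{1+J^*}$. Le Cam's two-point bound with $\Delta=c/\sqrt{1+J^*}$ proves the first inequality of \eqref{eq:risk}.

For the last inequality we may assume that $J_*$ is large. Then \eqref{eq:sep} gives $\Delta^2J_*\ls d^2$. Combining this with \eqref{eq:scale}, we have for any two parameters
\[
d\ \ls\ \sqrt{1+J^*}\,|\theta-\theta'|+\sqrt n\,|s-s'|\ \ls\ \sqrt\Lambda\,d .
\]
So Lemma~\ref{lem:mle}(a) applies with $L=C\sqrt\Lambda$. It gives $\bE_\vt d(\widehat\vt,\vt)^2\ls\log^2(2\Lambda)$, and \eqref{eq:risk} follows.

We turn to the hypotheses of Lemma~\ref{lem:mle}(b). By \eqref{eq:eucl}, \eqref{eq:sep} and $J^-_\theta\ls n$, we may take $m^2\asymp J^-_\theta$. If $\Lambda$ is bounded, then $|\widehat\vt-\vt|=O_\bP(1/m)$. Since $\Sigma$ is linear in $s$, its second derivatives are $O(m)$. So $u=m^{-1/2}$ works.

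In the other case choose $s=v$ if $V\le H^+_\theta$ and $s=h$ otherwise. Because $d\ls\sqrt n|\vt-\vt'|$, Lemma~\ref{lem:mle}(a) applies with $L=C\sqrt n$, and $d(\widehat\vt,\vt)=O_\bP(\log n)$. The cubes with $z_R>C\log n$ contribute $O(1)$, so moving $\theta$ by $O(1/\log n)$ changes $1+H^\pm_\theta$ only by a bounded factor. Apply \eqref{eq:sep} to the interval with endpoint $\theta$ and length $\min(|\widehat\theta-\theta|,1/\log n)$. As $m/\log^2n\to\infty$, this and \eqref{eq:eucl} give $|\widehat\vt-\vt|=O_\bP(m^{-1}\log n)$. Within distance $1/\log n$ of $\vt$, the second derivatives are $O(m\log^{19/2}n)$ by \eqref{eq:main}. Our assumption allows us to choose $u$ with $m^{-1}\log n\ll u\ll\log^{-19/2}n$.
\end{proof}

\subsection{Identifiability from infinite sets}

The definitions of $V$, $z_R$ and $N_\kappa$ make sense for any $E\subset K$. Put
\[
\theta_c(E)=\sup\Big\{\theta>0:\ \sum_Re^{-z_R/(2\theta)}<\infty\Big\}\in[0,\infty],\qquad\sup\emptyset=0 .
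\]

\begin{theorem}\label{th:ident}
Let $E\subset K$ have $N_\kappa=\infty$ for some $\kappa$; for instance, let $E$ contain a nontrivial connected set. Let $\vt\ne\vt'$ and $\theta\le\theta'$. The two laws of $(U(p))_{p\in E}$ are singular unless $v=v'$ or $h=h'$.
\begin{enumerate}[(a)]
\item If $v=v'$, they are equivalent when $V(E)<\infty$ and singular when $V(E)=\infty$.
\item If $h=h'$, they are equivalent when $\theta'<\theta_c(E)$ and singular when $\theta'>\theta_c(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Feldman--H\'ajek theorem \cite[Chapter III]{IR}, two Gaussian laws are equivalent if the symmetrized Kullback--Leibler divergences of their finite-dimensional marginals are bounded, and singular otherwise. By Lemma~\ref{lem:mle}(a) and \eqref{eq:dgamma}, the criterion here is that $\|\gamma_\vt-\gamma_{\vt'}\|_F$ be bounded over finite $F\subset E$.

The quantities $N_\kappa$, $V$ and $H^-_\theta$ of $E$ are the suprema of those of its finite subsets, and $H^+_\theta(F)\ls H^+_\theta(E)$. Moreover $H^+_{\theta'}(E)<\infty$ for $\theta'<\theta_c$, and $H^-_{\theta_1}(E)=\infty$ for $\theta_1>\theta_c$. Now apply Proposition~\ref{pr:tri} and Theorems~\ref{th:V} and~\ref{th:H}.
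\end{proof}

\begin{remark}\label{rem:nonlin}
Add to \eqref{eq:spde} an unknown bounded measurable reaction term $f(t,x,U)$ and an unknown initial value $U_0\in L^2$. Girsanov's theorem removes $f$. The contribution of $U_0$ agrees on $K$ with an element of $\cH$, so a Cameron--Martin shift removes it. The law on $K$ therefore stays in the same equivalence class, and Theorem~\ref{th:ident} is unchanged. Both densities have second moments bounded in terms of $\|f\|_\infty$ and $\|U_0\|_{L^2}$. By the Cauchy--Schwarz inequality the exponential tail of Lemma~\ref{lem:mle}(a) persists. Hence the same estimator $\widehat\theta$ still satisfies the upper bound in \eqref{eq:risk}.
\end{remark}

\subsection{Examples}

\emph{Grids.} Take $M\ge3$ sites and $N\ge3$ times, equally spaced over $K$. This design is regular, and $N^0\asymp N\min(M,\sqrt N)$. If $M\le\sqrt N$, only cubes with $r_R\gs1/M$ contribute to $V$, and $V\asymp M^3$. Otherwise $V\gs MN$. The minimax risk is thus $\asymp(M^3\wedge N^{3/2})^{-1}$. This is the rate of \cite{HT}, with no logarithm.

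\emph{Random points.} Take $n$ independent uniform points in $K$. With probability tending to one, a fixed proportion of the cubes of volume $\asymp1/n$ contain three well separated points, including a pair with $\beta_e\asymp z_e\asymp1$. The design is then regular and $J^\pm_\theta\asymp n$. Random sampling therefore attains the rate $n^{-1/2}$, which by \eqref{eq:count} and the upper bounds no design can beat.

\emph{One moving sensor.} Let $E$ consist of $n$ points $(t_i,\xi(t_i))$ at equally spaced times, where $\xi$ lies in a fixed $C^\alpha$ ball with $\alpha\ge1/2$. The design is regular and all $z_e$ are bounded. So $H^\pm_\theta\asymp n$, and the minimax risk is $\asymp1/(1+V)$. Each time slab of length $r^2$ contains $O(1)$ cubes of side $r$ meeting the path, and for these $\mu_R\ls r^{4\alpha-1}$.

If $\alpha>3/4$, then $\ve_R\ls r_R^{4\alpha-2}$ and $V\ls\sum_rr^{8\alpha-6}\ls1$, the sum being over dyadic $r$. Thus $\theta$ is not identifiable, even from the continuous record. If instead $\xi$ oscillates by at least $c|I|^{3/4}$ on every dyadic interval $I$, then the continuous record has $V=\infty$, by the last bound in \eqref{eq:geom} below. It also has $\theta_c=0$, so this one sensor identifies both $\theta$ and $\sigma$.

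If $1/2<\alpha<3/4$ and consecutive positions differ by $\asymp n^{-\alpha}$, then for $r\gs n^{-1/2}$ the largest $\ve_R$ in a slab is $\asymp rn^{3/2-2\alpha}$. Hence
\[
V\asymp\sum_{n^{-1/2}\le r\le1}r^{-2}\min(1,r^2n^{3-4\alpha})\asymp n^{3-4\alpha}\log n .
\]

\emph{A critical drift coefficient.} Fix $a>0$. For large $k$ put $p_k=(t_0,x_0+2^{-k})$ and $q_k=p_k+(16^{-k}/(2a\log k),4^{-k})$. The pair $(p_k,q_k)$ has $z_e=2a\log k$. The other pairs at distance $\asymp2^{-k}$ have $z_e\gs4^k$ and belong to $O(1)$ cubes. The set of all these points therefore has $\theta_c=a$, and $N_\kappa=\infty$ for small $\kappa$.

\subsection{Known noise level}

Let $du_k=-\theta\lambda_ku_k\,dt+\sigma_k\,dw_k$ and $u_k(0)=0$ on $[0,T]$, with known $\lambda_k,\sigma_k>0$ and independent Brownian motions $w_k$. This includes the Fourier modes of the fractional equations in \cite{CDK}, in any dimension. Suppose that we observe finitely many linearly independent variables $\sum_k\int u_k\,d\nu_{ik}$, where the $\nu_{ik}$ are finite signed measures and the series converge in $L^2$. Examples are Fourier modes, local averages, and point values when they exist, all at arbitrary times. Independent centred Gaussian errors with known covariance may be added.

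\begin{theorem}
In this model the Fisher informations $\cI(\theta)$, $\theta\in[\theta_-,\theta_+]$, are mutually comparable. The minimax quadratic risk is $\asymp1/(1+\cI)$, and the MLE attains this order. The constants depend only on $\theta_\pm$. Along any sequence of such models with $\cI\to\infty$, the MLE is asymptotically normal and efficient at interior points. For \eqref{eq:spde} with known $\sigma$, observed without error at any $n$ points of $K$, we have $1+\cI\asymp n$.
\end{theorem}

\begin{proof}
The covariance of $u_k$ is $\sigma_k^2Q_\theta^{-1}$, where $Q_\theta$ is the form on $\{f\in H^1(0,T):f(0)=0\}$ given by
\[
\|f'+\theta\lambda_kf\|_{L^2}^2=\|f'\|_{L^2}^2+\theta\lambda_kf(T)^2+\theta^2\lambda_k^2\|f\|_{L^2}^2 .
\]
Thus $0\le\theta\dot Q\le2Q$ and $0\le\theta\ddot Q\le\dot Q$, and hence $\theta\dot QQ^{-1}\dot Q\le2\dot Q$. Differentiate $Q^{-1}$ twice and sum over $k$. For the covariance matrix of the data this gives
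\[
0\le-\theta\dot\Sigma\le2\Sigma,\qquad \dot\Sigma\le\theta\ddot\Sigma\le-4\dot\Sigma .
\]
The same bounds for each mode justify termwise differentiation. By Gronwall's inequality the matrices $\Sigma_\theta$ are mutually comparable as quadratic forms, and so are the matrices $-\dot\Sigma_\theta$.

Normalize so that $\Sigma_{\theta_-}$ is the identity. If $-A'\le A\le A'$, then $\|A\|_\HS\le\|A'\|_\HS$. Therefore $d(\theta,\theta')\asymp|\theta-\theta'|\sqrt\cI$ and $\|\ddot\Sigma\|_\HS\ls\sqrt\cI$. The statistical claims follow from the two-point bound and from Lemma~\ref{lem:mle}, with $L$ bounded and $u=\cI^{-1/4}$.

For the last claim, note that at fixed $\sigma$ we have $\theta\,\partial_\theta\log\gamma_\vt=P/2-1\le-1/2$. Apply Lemma~\ref{lem:edges}(a), \eqref{eq:count} and \eqref{eq:dgamma}.
\end{proof}

\appendix
\section{Proofs of technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
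Let $p^D_u$ and $p_u$ be the kernels of $e^{u\partial_x^2}$ on $(0,1)$ and on $\mathbb R$. The covariance of $U(t,x)$ and $U(s,y)$ is $\frac{\sigma^2}2\int_{|t-s|}^{t+s}p^D_{\theta u}(x,y)\,du$. For interior $x,y$, the difference $p^D_u-p_u$ is smooth and vanishes to infinite order at $u=0$. It therefore contributes a smooth kernel. The decomposition follows from $\partial_u\bE|x+\sqrt{2\theta u}Z|=2\theta p_{\theta u}(x)$.

For a finitely supported measure $\nu$, the variance of $\nu(U)$ is $\sigma^2\sup_{f\in\cH}\nu(f)^2/\|f_t-\theta f_{xx}\|_{L^2}^2$. Integration by parts gives
\[
\|f_t-\theta f_{xx}\|_{L^2}^2=\|f_t\|_{L^2}^2+\theta^2\|f_{xx}\|_{L^2}^2+\theta\|f_x(2,\cdot)\|_{L^2}^2\gs\|f\|^2 .
\]
By the triangle inequality these norms are also $\ls\|f\|$, and those for $\theta$ and $\theta'$ agree within a factor $1+C|\theta-\theta'|$. Both operator bounds follow.
\end{proof}

The next three proofs share some elementary facts. Put $Df=|f_t|+|f_{xx}|$, extended by zero, and
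\[
m_Q(f)=r_Q^{3/2}\Big(\frac1{|CQ|}\int_{CQ}(Df)^{7/4}\Big)^{4/7}\ls\|Df\|_{L^2(CQ)} .
\]
On a rectangle, the functions with $f,f_t,f_{xx}\in L^q$ embed continuously into the bounded continuous functions when $q>3/2$ \cite[Chapter II, Lemma 3.3]{LSU}. With the Poincar\'e inequality and scaling, this gives
\begin{equation}\label{eq:poinc}
\inf_{a,b}\sup_{CQ}|f-a-bx|\ls r_Q^{1/2}m_Q(f).
\end{equation}

Call a family of cubes \emph{sparse} if there are sets $O_Q\subset Q$ with $|O_Q|\ge|Q|/64$ that cover no point more than twice. The parabolic Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^{8/7}$. So for a sparse family
\begin{equation}\label{eq:sparse}
\sum_Qm_Q(f)^2\ls\sum_Q\int_{O_Q}\big(\mathcal M(Df)^{7/4}\big)^{8/7}\ls\|f\|^2 .
\end{equation}
If functionals $\phi_Q$ indexed by a sparse family satisfy $|\phi_Q(f)|\ls m_Q(f)$, then \eqref{eq:sparse} says that $\sum\phi_Q\otimes\phi_Q$ is a bounded operator. Hence
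\begin{equation}\label{eq:bessel}
\sum_Q\|T\phi_Q\|^2\ls\|T\|_\HS^2 .
\end{equation}
The porous cubes are sparse: take for $O_Q$ a grandchild that misses $E$. Also, every finite family has a sparse subfamily of at least half its size. Indeed, keep the cubes that have at most one maximal proper subcube in the family, and remove that subcube to obtain $O_Q$. At least half are kept, because a forest has more leaves than branching vertices.

Let $c_Q$ be the lower left corner of $Q$, let $\widehat Q$ be its parent, and let $e$ be an edge of $Q$. Put
\[
b_Q=\frac{\delta_{c_Q+(0,r_Q)}-\delta_{c_Q}}{r_Q},\qquad
\phi_Q=\sqrt{r_Q}\,(b_Q-b_{\widehat Q}),\qquad
e^\circ=e-\frac{x_e}{\sqrt{r_Q}}\,b_Q .
\]
Lemma~\ref{lem:model} gives $\|e\|\ls1$ and $\|b_Q\|\ls r_Q^{-1/2}$. Both $\phi_Q$ and $e^\circ$ annihilate $1$ and $x$, so $|\phi_Q(f)|+|e^\circ(f)|\ls m_Q(f)$ by \eqref{eq:poinc}.

Finally,
\begin{equation}\label{eq:mineps}
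\sum_R\min(\ve_R,\ve_R^2)\ls V .
\end{equation}
To see this, let $\ve_R>1$ and descend from $R$ until cubes with $\ve\le1$ are reached. Each cube $S$ passed on the way has $\mu_S\le4r_S$, and its children with $\ve\le1$ have total mass at most $4r_S$. So $\mu(R)\le8\sum_{S\subset R,\,\ve_S>1}r_S$. Dividing by $r_R$ and summing gives $\sum_{\ve_R>1}\ve_R\le16\,\#\{S:\ve_S>1\}\le16V$.

\begin{proof}[Proof of Lemma~\ref{lem:edges}]
Any bounded number of cubes may be discarded, since $|\ip e{Te}|\ls\|T\|_\op\le\|T\|_\HS$.

(a) We may assume that $\cQ$ is sparse. Fix an integer $L$ and discard the cubes of side larger than $2^{-L}r_0$. For $e=e_R$ let $u=x_er_R^{-1/2}b_{R'}$, where $R'$ is the $L$-th ancestor of $R$. Then $\|u\|^2\ls2^{-L}\beta_e^2$. For $L=L(\eta)$ large, $|\ip u{Tu}|\le\eta\|T\|_\op\beta_e^2$. Thus
\[
a_R\le|\ip e{Te}-\ip u{Tu}|=|\ip{e+u}{T(e-u)}|\ls\|T(e-u)\| .
\]
The functional $e-u$ annihilates $1$ and $x$. We conclude by \eqref{eq:poinc} and \eqref{eq:bessel}, with an enlargement constant that depends on $L$.

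(b) Call a cube $R$ meeting $E$ \emph{flat} if the time coordinates of $E\cap R$ differ by at most $r_R^2/64$. Flat cubes are porous. A cube that meets $E$ and is not flat has a descendant $Q$ within three generations with $z_Q<64$. So there are $\ls\#\{Q:z_Q<64\}$ such cubes, and their own edges contribute an admissible amount.

A flat cube has at most $16$ descendants of the third generation that meet $E$. Hence, below any cube, $O(2^{4j/3})$ cubes of the $j$-th generation can be reached through flat cubes.

Let $Q\in\cQ$ be flat with $r_Q<r_0$, and let $e=e_Q$. Let $S$ be the first ancestor of $Q$ that is not flat or has side $r_0$. As in (a), $|\ip e{Te}|\ls\|Te^\circ\|+r_Q|\ip{b_Q}{Tb_Q}|$. Also $|\ip{b_R}{Tb_R}-\ip{b_{\widehat R}}{Tb_{\widehat R}}|\ls\|T\phi_R\|/r_R$. Telescoping and the Cauchy--Schwarz inequality give
\[
\ip e{Te}^2\ls\|Te^\circ\|^2+\sum_{Q\subset R\subsetneq S}\Big(\frac{r_Q}{r_R}\Big)^{3/2}\|T\phi_R\|^2+\Big(\frac{r_Q}{r_S}\Big)^{3/2}\|T\|_\op^2 .
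\]
Sum over $Q$. Since $3/2>4/3$, each $R$ and each $S$ receives a bounded total weight. All the cubes $Q$ and $R$ are porous, so \eqref{eq:bessel} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bumps}]
(a) Let $r_{R'}=2^{-k}r_R$ with $k\ge0$. In the $\cH\otimes\cH$ inner product of $r_R\psi_R$ and $r_{R'}\psi_{R'}$, move all derivatives onto the first kernel. The result is $O(r_R^{-7}r_{R'}^7)=O(2^{-7k})$. A cube interacts with $O(8^k)$ smaller cubes and $O(1)$ larger cubes at distance $k$ in generation. Schur's test and \eqref{eq:ext} prove (a).

(b) \emph{Step 1: extension.} For each small $Q$ such that the support of $\chi_Q$ meets $E$, choose a point $p_Q$ in the intersection. For any function $F$ on $E$ and any dyadic $r\le r_0$, telescoping gives, on $E$,
\begin{equation}\label{eq:whitney}
F=\sum_{r_Q=r}F(p_Q)\chi_Q+\sum_{r_Q<r}\ \sum_{r_{Q'}=2r_Q}\big(F(p_Q)-F(p_{Q'})\big)\chi_Q\chi_{Q'} .
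\end{equation}
Only pairs with intersecting supports occur, and finitely many terms are nonzero.

Let $\iota$ denote an index $Q$ or $(Q,Q')$, and put $r_\iota=r_Q$. In the first case set $f_\iota=\sqrt{r_\iota}\chi_Q$ and $w_\iota=0$. In the second set $f_\iota=\sqrt{r_\iota}\chi_Q\chi_{Q'}$ and $w_\iota=|x_{p_Q}-x_{p_{Q'}}|$. The argument of (a), now with inner products $O(2^{-7k/2})$, shows that $\|\sum c_\iota f_\iota\|^2\ls\sum c_\iota^2$. Taking the tensor square and using \eqref{eq:ext},
\begin{equation}\label{eq:synth}
\Big\|\sum c_{\iota\iota'}f_\iota\otimes f_{\iota'}\Big\|_E^2\ls\sum c_{\iota\iota'}^2 .
\end{equation}

Apply \eqref{eq:whitney} with $r=r_R$, in both variables, to the $R$-th term of $F^{ij}$. Only indices in a set $\mathcal A_R$ occur, namely those with $r_\iota\le r_R$ whose points lie in $C_1R$. Let $\omega_R=\max_{E\cap C_1R}|X_R|\ls1$. Define vectors supported on $\mathcal A_R$ by
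\[
\mathbf g_R(\iota)=\frac{w_\iota}{\sqrt{r_\iota r_R}},\qquad
\mathbf t_R(\iota)=\Big(\frac{r_\iota}{r_R}\Big)^{3/2},\qquad
\mathbf a_R=\mathbf g_R+\omega_R\mathbf t_R,\qquad
\mathbf b_R=\omega_R(\mathbf g_R+\mathbf t_R).
\]
Between the two points of $\iota$, the function $X_R^i$ changes by $O(\omega_R^{i-1}w_\iota/r_R)$ when $i\ge1$. The bump changes by $O(w_\iota/r_R+r_\iota^2/r_R^2)$, and its mixed differences are bounded by the product of two such factors.

By the product rule, a variable with exponent $i\ge1$ contributes a factor $O(\omega_R^{i-1}\mathbf a_R)$ to the coefficient of $f_\iota\otimes f_{\iota'}$. A variable with exponent zero contributes $O(\mathbf g_R+\mathbf t_R)$. So the coefficient array of the $R$-th term is always entrywise $\ls\mathbf a_R\otimes\mathbf a_R$. If $(i,j)\ne(1,1)$, it is $\ls\mathbf a_R\otimes\mathbf b_R+\mathbf b_R\otimes\mathbf a_R$.

\emph{Step 2: geometry.} Let $\ve_R^*=r_R^{-1}\sum_{Q\subset C_2R}\mu_Q$, with $C_2$ much larger than $C_1$. Then
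\begin{equation}\label{eq:geom}
\sum_{\iota\in\mathcal A_R}\frac{w_\iota^2}{r_\iota}\ls r_R\ve_R^*,\qquad
\sum_{\iota\in\mathcal A_R}r_\iota^3\ls r_R^3(1+\ve^*_R),\qquad
\omega_R^2\ls\ve_R^*,\qquad
\sum_R\omega_R^4\ls B .
\end{equation}
For the first bound, note that the two points of $\iota$, if distinct, form an edge of a nearby cube $Q$ with $r_Q\ls r_\iota$ and $w_\iota\le\beta_Qr_Q$. Each $Q$ is used $O(1)$ times at each scale $r_\iota$, and the sum over scales is geometric. The last two bounds follow in the same way from a pair that attains $\omega_R$.

For the second bound it suffices to sum $r_Q^3$ over the cubes near $R$ that meet $E$ and have $r_Q\le r_R$. The porous ones contribute $O(r_R^3)$, because they are sparse. By \eqref{eq:nonporous}, each of the others has $r_Q^3\le2r_R^2\mu_{Q'}$ for one of its children $Q'$.

The number $\ve^*_R$ is bounded by a constant times the sum of $\ve_{R'}$ over $O(1)$ nearby cubes of comparable size. So \eqref{eq:mineps} holds with $\ve^*$ in place of $\ve$.

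\emph{Step 3: summation.} Let $L\ge1$. There are $O(V/L)$ cubes with $\ve_R^*>L$. By (a), the sum of their terms has squared norm $O(V/L)$. From now on we sum over cubes with $\ve^*_R\le L$, and constants may depend on $L$. In particular $\sum(\ve_R^*)^2\ls V$.

Consider pairs $R,R'$ with $\mathcal A_R\cap\mathcal A_{R'}\ne\emptyset$ and $\lambda=r_{R'}/r_R\le1$. The Cauchy--Schwarz inequality on $\mathcal A_{R'}$ and \eqref{eq:geom} give
\[
\ip{\mathbf a_R}{\mathbf a_{R'}}^2\ls\ve^*_{R'}\,(\lambda\ve^*_{R'}+\lambda^3\ve^*_R),\qquad
\ip{\mathbf b_R}{\mathbf b_{R'}}^2\ls\omega_R^2\omega_{R'}^2\,(\lambda\ve^*_{R'}+\lambda^3).
\]
For fixed $R'$ we have $\sum_R\lambda\ls1$. For fixed $R$ we have $\sum_{R'}\lambda^3\ls1$, by the packing argument of Step 2. Using $2ab\le a^2+b^2$ in the terms with $\lambda^3$, we obtain
\[
\sum_{R,R'}\ip{\mathbf a_R}{\mathbf a_{R'}}^2\ls V,\qquad
\sum_{R,R'}\ip{\mathbf b_R}{\mathbf b_{R'}}^2\ls\sum_R\omega_R^2\ve_R^*\ls\sqrt{BV}.
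\]
The first sum is $\|\sum\mathbf a_R\otimes\mathbf a_R\|_{\ell^2}^2$. With $L=1$ and \eqref{eq:synth}, this proves $\|F^{ij}\|_E^2\ls V$. Moreover
\[
\Big\|\sum_R\mathbf a_R\otimes\mathbf b_R\Big\|_{\ell^2}^2=\sum_{R,R'}\ip{\mathbf a_R}{\mathbf a_{R'}}\ip{\mathbf b_R}{\mathbf b_{R'}}\ls V^{3/4}B^{1/4}.
\]
So $\|F^{ij}\|_E^2\le CV/L+C_LV^{3/4}B^{1/4}$ for $(i,j)\ne(1,1)$, with $C$ independent of $L$. Take $L$ large and use Young's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
For each $Q$ with $\mu_Q>0$, choose an edge $e_Q$ attaining $\beta_Q$. For small $R$ put $\nu_R=\sum_{Q\subset R}x_{e_Q}r_Q^{-1/2}e_Q$. This measure is supported in $E\cap2R$, and $\nu_R(1)=0$ and $\nu_R(x)=\mu(R)$. Telescoping the $b_Q$ gives
\[
\nu_R=\sum_{Q\subset R}\pm\sqrt{\mu_Q}\,e_Q^\circ+\sum_{S\subsetneq R}\ve_S\sqrt{r_S}\,\phi_S+\mu(R)b_R .
\]
Evaluate this at $f$. By \eqref{eq:sparse}, the porous cubes in the first sum contribute $O(\sqrt{\mu(R)}\|f\|)$. For the others, $\sqrt{\mu_Q}\le4\ve_Q\sqrt{r_Q}$ by \eqref{eq:nonporous}. Put $y_R=\sum_{S\subset R}\ve_S^2(r_S/r_R)^{1/2}$. The remaining terms of both sums are then bounded by a constant times
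\[
\sum_{S\subset R}\ve_S\sqrt{r_S}\,m_S(f)\le\sqrt{r_Ry_R}\,\Big(\sum_{S\subset R}(r_S/r_R)^{1/2}m_S(f)^2\Big)^{1/2}\ls\sqrt{r_Ry_R}\,\|f\| .
\]
Here we used that the sets $CS$ of one generation have bounded overlap. Also $\|\mu(R)b_R\|^2\ls r_R\ve_R^2\le r_Ry_R$. Hence $\|\nu_R\|^2\ls r_R(\ve_R+y_R)$.

Let $\mathcal G$ consist of the small cubes with $\ve_R>0$ and $y_R\le L\ve_R$. They satisfy $\|\nu_R\|^2\ls L\mu(R)$. If $y_R>L\ve_R$, then $\min(1,\ve_R)^2\le\min(1,y_R/L)$. The contribution of all such cubes to $V$ is therefore at most
\[
\sum_S\sum_{j\ge0}\min\big(1,2^{-j/2}\ve_S^2/L\big)\ls L^{-1/2}\sum_S\min(\ve_S,\ve_S^2)\ls L^{-1/2}V,
\]
by \eqref{eq:mineps}. For a large constant $L$ this is at most $V/2$. The cubes that are not small contribute $O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mle}]
(a) Let $Z$ be the data standardized under $\vt$, and put $A_{\vt'}=\Sigma_\vt^{1/2}\Sigma_{\vt'}^{-1}\Sigma_\vt^{1/2}$. The log-likelihood ratio is
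\[
\tfrac12\tr\big[(I-A_{\vt'})(ZZ^\top-I)\big]-\tfrac12\big(\tr(A_{\vt'}-I)-\log\det A_{\vt'}\big).
\]
The subtracted term is the Kullback--Leibler divergence. The spectra are $\asymp1$, so it is $\asymp d(\vt,\vt')^2$. Also $\|A_{\vt'}-A_{\vt''}\|_\HS\asymp d(\vt',\vt'')$. Hence the first term has increments of subexponential Orlicz norm $O(d)$.

By Dudley's entropy bound \cite[Section 2.2]{VW}, the supremum of the first term over the $d$-ball of radius $x\ge1$ has Orlicz norm $O(x\log L)$. So the log-likelihood ratio is nonnegative somewhere in $\{2^jx<d\le2^{j+1}x\}$ with probability at most $2\exp(-c2^jx/\log L)$. Sum over $j\geq0$. For $x\le\log L$ the claim is trivial.

(b) For $|y|,|y'|\le u$, Taylor's formula gives
\[
\|\Sigma_{\vt+y}-\Sigma_{\vt+y'}-\dot\Sigma_\vt(y-y')\|_\HS=o(m)|y-y'|=o\big(\|\dot\Sigma_\vt(y-y')\|_\HS\big).
\]
On this ball, $d$ is therefore comparable to $|\cI^{1/2}(y-y')|$. Part (a) applies there with $L$ bounded, so $\cI^{1/2}(\widehat\vt-\vt)$ is tight.

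Take $y=\cI^{-1/2}a$ with $a$ bounded, and put $G_a=\Sigma_\vt^{-1/2}(\dot\Sigma_\vt y)\Sigma_\vt^{-1/2}$. Then $|y|=O(1/m)=o(u)$, $\|G_a\|_\op\to0$ and $\|G_a\|_\HS^2=2|a|^2$. Moreover $I-A_{\vt+y}=G_a+o(1)$ in Hilbert--Schmidt norm. The log-likelihood ratio thus equals
\[
\tfrac12\tr[G_a(ZZ^\top-I)]-\tfrac12|a|^2+o_\bP(1).
\]
By the increment bound in (a), this holds uniformly for bounded $a$. The first term is linear in $a$, and it is asymptotically $\mathcal N(0,|a|^2)$ by Lyapunov's theorem. This is local asymptotic normality. Tightness and the uniform quadratic expansion show that $\cI^{1/2}(\widehat\vt-\vt)$ differs from the normalized score by $o_\bP(1)$.
\end{proof}

\end{document}
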